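\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\en}{\mathsf{e}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem for supercritical Fujita equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Wang, Wei and Wu on the equation
\[\partial_tu-\Delta u=|u|^{p-1}u,\quad -\infty<t<0:\]
a suitable weak solution with a scaling invariant Morrey bound is independent of $x$, provided that one of its blow-down limits is the ODE solution. The proof rests on three integral identities and a frequency function. It needs no regularity theory, no classification of self-similar solutions and no earlier Liouville theorem. It works for every $p>1$, and so it also removes the assumption that $2\frac{p+1}{p-1}$ is not an integer.
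\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The simplest solutions of the Fujita equation
\begin{equation}\label{F}\tag{F}
\partial_tu-\Delta u=|u|^{p-1}u,\quad p>1,
\end{equation}
which blow up in finite time are the ODE solutions $\pm\kappa(T-t)^{-\beta}$, where
\[\beta=\frac{1}{p-1},\qquad \kappa=(p-1)^{-\frac{1}{p-1}}.\]
For subcritical $p$, that is, $(n-2)p<n+2$, Giga and Kohn \cite{GK85,GK87} showed that these solutions describe blow-up to leading order. In the same range, Merle and Zaag \cite{MZ98,MZ00} proved that they are the only nonzero ancient solutions with $|u|\leq C(-t)^{-\beta}$. Nouaili \cite{N} simplified the proof for nonnegative solutions. We refer to \cite{QS} for the general theory.

For supercritical $p$ there may be other self-similar solutions, and limits of rescaled solutions may be singular. Nevertheless, Wang, Wei and Wu \cite{WWW} proved that an ancient suitable weak solution which looks like the ODE solution along a sequence of large scales is an ODE solution. From this they derived the stability of ODE blow-ups and a structure theorem for the singular set at the end time.

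The purpose of this paper is to prove their Liouville theorem directly. The main observation is that such a solution has no more energy than the ODE solution, and that this one-sided bound is enough to linearize the equation. There is no need to show first that the solution is bounded or smooth anywhere.

\section{Setting and main result}

\subsection{Setting}
The solutions considered here are those of \cite{WW,WWW}. Put
\[m=2\frac{p+1}{p-1},\qquad \en(u)=\frac{|\nabla u|^2}{2}-\frac{|u|^{p+1}}{p+1},\]
and $Q_r^-(x,t)=B_r(x)\times(t-r^2,t)$.

\begin{defi}[Ancient suitable weak solution]
Let $u\in L^{p+1}_{loc}$ and $\partial_tu,\nabla u\in L^2_{loc}$ on $\R^n\times(-\infty,0)$. We call $u$ an ancient suitable weak solution if \eqref{F} holds in the sense of distributions and
\begin{align}
&\iint\left[\en(u)\partial_t\eta^2-|\partial_tu|^2\eta^2-\partial_tu\,\nabla u\cdot\nabla\eta^2\right]dxdt\geq0,\label{energy inequality}\\
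&\iint\left[\en(u)\operatorname{div}Y-DY(\nabla u,\nabla u)-\partial_tu\,\nabla u\cdot Y\right]dxdt=0\label{stationary}
\end{align}
for all smooth functions $\eta$ and vector fields $Y$ with compact support in $\R^n\times(-\infty,0)$.
\end{defi}

\begin{defi}[The class $\mathcal F_M$]
Such a solution belongs to $\mathcal F_M$ if
\begin{equation}\label{Morrey}
r^{m-2-n}\int_{Q_r^-(x,t)}\left(|\nabla u|^2+|u|^{p+1}\right)+r^{m-n}\int_{Q_r^-(x,t)}|\partial_tu|^2\leq M
\end{equation}
whenever $x\in\R^n$, $r>0$ and $t\leq -r^2$.
\end{defi}

\subsection{Liouville theorem}

\begin{thm}\label{main}
Let $n\geq1$, $p>1$ and $u\in\mathcal F_M$. Suppose that for some sequence $\lambda_k\to+\infty$,
\begin{equation}\label{assumption}
\lambda_k^{2\beta}u(\lambda_kx,\lambda_k^2t)\to\kappa(-t)^{-\beta}\quad\text{in } L^{p+1}_{loc}(\R^n\times(-\infty,0)).
\end{equation}
Then $u(x,t)=\kappa(T-t)^{-\beta}$ in $\R^n\times(-\infty,0)$ for some $T\geq0$.
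\end{thm}

\begin{rmk}
For $p>\frac{n+2}{n-2}$ and $m\notin\mathbb Z$, this is \cite[Theorem 2.7]{WWW}. The condition on $m$ serves there to make $\mathcal F_M$ strongly compact, a property which is not used here. The applications given in \cite{WWW} use this compactness again, and we make no claim about them when $m$ is an integer.
\end{rmk}

\subsection{Difficulties and approaches}
In self-similar variables, one would like to linearize at the constant $\kappa$. The difficulty is that the difference $v$ between the solution and $\kappa$ is small only in an integral sense. So it is not clear that the nonlinear term is smaller than $v$.

In \cite{WWW} this is resolved by a reduction to bounded solutions. An iteration modeled on Colding-Ilmanen-Minicozzi \cite{CIM} shows that $\kappa$ is isolated among self-similar solutions. A second rescaling, based on $\varepsilon$-regularity and the compactness theorem of \cite{WW}, leads to a solution with a Type I bound. That solution is then classified by combining the energy comparison theorem of \cite{WWW0} with the proof of Merle and Zaag \cite{MZ98}.

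We replace all of this by the following three steps.
\begin{description}
\item[Step 1] The energy deficit divided by $\|v\|^2$ is nonnegative and satisfies a Riccati inequality. Hence it is bounded backward in time. It follows that the nonlinear term is $O(\|v\|^2)$, and that the limits of $v/\|v\|$ are polynomials of degree at most two.
\item[Step 2] Near $\kappa$, the Pohozaev identity has a good sign for every $p$. This shows both that $v\to0$ and that the limiting polynomials are subharmonic.
\item[Step 3] Since $u$ exists up to time $0$, the Gaussian averages of these polynomials are nonpositive. So the polynomials are constants. A constant is removed by changing the blow-up time, and then Step 1 forces $v\equiv0$.
\end{description}

Several ingredients come from earlier work. The integral identities are, for smooth solutions, those of Giga and Kohn \cite{GK85,GK87}, and the monotonicity formula for suitable weak solutions is in \cite{WW}. Step 1 is Levine's concavity argument \cite{L}, applied to $v$ and written in terms of a frequency function of Almgren-Poon type \cite{P}. The expansion in Hermite polynomials, and the sign of the quadratic interaction which underlies Step 2, are familiar from Filippas-Kohn \cite{FK}. The idea of excluding nonconstant modes by a blow-up criterion at shifted base points is due to Merle and Zaag \cite{MZ98,MZ00}, and the form used here is close to the Kaplan criterion in \cite{N}. What we add is the use of Steps 1 and 2 in place of pointwise estimates and of the ODE analysis of the modes.

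Section \ref{sec pre} records the integral identities, which are verified in Appendix \ref{app}. Steps 1 and 2 occupy Sections \ref{sec frequency} and \ref{sec unique}. Step 3 is carried out in Sections \ref{sec conditional} and \ref{sec proof}.

\vspace{2mm}

\textbf{Notation.}
\begin{itemize}
\item Positive constants $C$ and $c$ may depend on $u$, on the base point and on a fixed time $s_0$, but not on the variable $s$ or on the index of a sequence.
\item $G(x,\tau)=(4\pi\tau)^{-n/2}e^{-|x|^2/(4\tau)}$ and $\rho=G(\cdot,1)$. We write
\[\av{\phi}=\int_{\R^n}\phi\rho\,dy,\qquad\|\phi\|=\av{\phi^2}^{1/2},\]
and $L^2_\rho$, $H^1_\rho$ for the corresponding spaces. The embedding $H^1_\rho\subset L^2_\rho$ is compact.
\item $\mathcal L=\Delta-\frac y2\cdot\nabla$. The Hermite polynomials form an orthogonal basis of $L^2_\rho$, and $\mathcal L$ multiplies those of degree $\ell$ by $-\ell/2$.
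\item $h(y)=\frac12|y|^2-n$. Thus $\av{h}=0$, $\mathcal Lh=-h$ and
\begin{equation}\label{h}
\av{\phi h}=\av{y\cdot\nabla\phi}.
\end{equation}
\end{itemize}

\section{Preliminaries}\label{sec pre}

From now on $u$ satisfies the hypotheses of Theorem \ref{main}. Given a base point $(x_0,T)$ with $T\geq0$, set
\[w(y,s)=(T-t)^\beta u(x,t),\qquad y=\frac{x-x_0}{\sqrt{T-t}},\qquad s=-\log(T-t).\]
This function is defined for $s<-\log T$ (for all $s$ if $T=0$), and it is a weak solution of
\begin{equation}\label{RF}\tag{RF}
w_s=\mathcal Lw-\beta w+|w|^{p-1}w.
\end{equation}
The Morrey bound enters the proof only through the next lemma.

\begin{lem}\label{lem moments}
Let $k\geq0$ and $s_0<-\log T$. For all $s\leq s_0$,
\[\int_{s-1}^s\av{(1+|y|)^k\left(w_s^2+|\nabla w|^2+|w|^{p+1}\right)}+\av{(1+|y|)^kw(s)^2}\leq C_k.\]
If $T=0$, then $C_k$ does not depend on $s_0$.
\end{lem}
\begin{proof}
Let $\tau=e^{-s}$, $\mu=1-Te^{s_0}>0$ and $R\geq1$. The set $B_R\times(s-1,s)$ corresponds to a subset of $B_{2R\sqrt\tau}(x_0)\times(T-e\tau,T-\tau)$. As $T-\tau\leq-\mu\tau$, the latter is covered by $CR^n$ cylinders of radius $\sqrt{\mu\tau}$ on which \eqref{Morrey} holds. Since
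\begin{equation}\label{ut}
(T-t)^{\beta+1}\partial_tu=w_s+\beta w+\tfrac12y\cdot\nabla w,
\end{equation}
the integral of $w_s^2+|\nabla w|^2+|w|^{p+1}$ over $B_R\times(s-1,s)$ is at most $CR^{n+2}$. Summing over annuli bounds the first term. The bound on the second follows from the bounds on the time integrals of $w^2$ and $w_s^2$.
\end{proof}

In particular, $s\mapsto w(s)$ is locally absolutely continuous with values in $L^2_\rho$. Define
\[E(w)=\av{\en(w)}+\frac\beta2\|w\|^2,\qquad H(s)=\av{w(s)^2h},\]
and note that $E(\kappa)=\frac{\kappa^2}{2(p+1)}$.

\begin{lem}[Giga-Kohn identities]\label{lem identities}
In the sense of distributions in $s$,
\begin{align}
\frac{d}{ds}E(w)&\leq-\|w_s\|^2,\label{monotonicity}\\
\frac{d}{ds}\|w\|^2&=-4E(w)+\frac{2(p-1)}{p+1}\av{|w|^{p+1}}\label{mass}\\
&=\|w\|^2+(p-1)\|\nabla w\|^2-2(p+1)E(w),\notag\\
\frac{d}{ds}H&=\av{\big((p-1)h+2(p+1)\big)|\nabla w|^2}+2(p+1)\av{w_s\,y\cdot\nabla w}.\label{Pohozaev}
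\end{align}
\end{lem}

The computation is given in Appendix \ref{app}. We will work with
\[v=w-\kappa,\qquad\delta(s)=\|v(s)\|,\qquad D(s)=E(\kappa)-E(w(s)).\]
By \eqref{monotonicity}, after a change on a null set, $D$ is nondecreasing and right continuous.

\begin{lem}\label{lem signs}
For every base point, $\liminf_{s\to-\infty}\delta(s)=0$ and $\lim_{s\to-\infty}D(s)=0$. Consequently
\begin{equation}\label{deficit}
D(s)\geq\int_{-\infty}^s\|v_s\|^2\geq0.
\end{equation}
If $T=0$, then moreover
\begin{equation}\label{average}
\int_{\R^n}v(y,s)\rho(y-a)\,dy\leq0\quad\text{for all }a\in\R^n,\ s\in\R.
\end{equation}
\end{lem}
\begin{proof}
Let $u_k$ be the left side of \eqref{assumption}. The functions
\[w_k(y,s):=w(y,s-2\log\lambda_k)=e^{-\beta s}u_k\left(\lambda_k^{-1}x_0+e^{-s/2}y,\ \lambda_k^{-2}T-e^{-s}\right)\]
converge to $\kappa$ in $L^{p+1}_{loc}$. By Lemma \ref{lem moments}, $\int_0^1\av{|w_k-\kappa|^{p+1}}\to0$. This gives the claim on $\delta$. Take $\chi\in C_0^\infty(0,1)$ with $\chi\geq0$ and $\int\chi=1$. By the first line of \eqref{mass},
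\[4\int\chi E(w_k)=\int\chi'\|w_k\|^2+\frac{2(p-1)}{p+1}\int\chi\av{|w_k|^{p+1}}\to4E(\kappa).\]
As $D$ is monotone, it tends to $0$ at $-\infty$, and \eqref{deficit} follows from \eqref{monotonicity}.

Now let $T=0$. By $D\geq0$ and the second line of \eqref{mass}, the function $f=\|w\|^2-\kappa^2$ satisfies $f'\geq f$ on $\R$. It is bounded by Lemma \ref{lem moments}, so $f\leq0$. Hence $\av{w}\leq\|w\|\leq\kappa$. This inequality for the base point $(x_0+e^{-s/2}a,0)$ is \eqref{average}.
\end{proof}

\section{A frequency function}\label{sec frequency}

In this section the base point is arbitrary. Put
\[g(v)=|\kappa+v|^{p-1}(\kappa+v)-\beta(\kappa+v),\qquad\Gamma(v)=\int_0^vg.\]
Then $v_s=\mathcal Lv+g(v)$ and $D=\av{\Gamma(v)}-\frac12\|\nabla v\|^2$. The function $g$ is smooth near $0$, with $g(0)=0$ and $g'(0)=1$. Therefore
\begin{equation}\label{g}
|g(v)-v|\leq C\left(v^2+|v|^{p+1}\right).
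\end{equation}

Let $q=\frac{p+3}{2}$, so that $2<q<p+1$. Testing the equation with $v$ gives $\av{vv_s}=\av{vg(v)}-\|\nabla v\|^2$ for a.e.\ $s$. We rewrite this as
\begin{equation}\label{Levine}
\av{vv_s}=qD+\frac{p-1}{4}\left(\|\nabla v\|^2-\|v\|^2\right)+\av{W(v)},
\end{equation}
where $W(v)=vg(v)-q\Gamma(v)+\frac{p-1}{4}v^2$. We have $W(v)=O(|v|^3)$ as $v\to0$, and $W(v)/|v|^{p+1}\to1-\frac{q}{p+1}>0$ as $|v|\to\infty$. Hence, for all $v\in\R$,
\begin{equation}\label{W}
W(v)\geq c|v|^{p+1}-Cv^2,\qquad W(v)\geq-Cv^2\min\{|v|,1\}.
\end{equation}

The following is the main estimate of the paper.

\begin{prop}\label{prop doubling}
Suppose $\delta(s_0)>0$ for some $s_0<-\log T$. Then $\delta>0$ on $(-\infty,s_0]$, and for all $s\leq s_0$,
\begin{gather}
c\,\delta(s)\leq\delta(\sigma)\leq C\delta(s)\quad\text{if }s-1\leq\sigma\leq s,\label{doubling}\\
D(s)+\int_{s-1}^s\av{v_s^2+|\nabla v|^2+|v|^{p+1}}\leq C\delta(s)^2.\label{quadratic}
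\end{gather}
\end{prop}
\begin{proof}
Let $I=(s_*,s_0]$ be the largest interval of this form on which $\delta>0$. On $I$ define
\[N=\frac{D}{\delta^2}\geq0,\qquad K=\frac{\|v_s\|}{\delta}\geq|(\log\delta)'|.\]
Dividing \eqref{Levine} by $\delta^2$ and using \eqref{W}, we get
\begin{equation}\label{NK}
qN+c\,\delta^{-2}\av{|\nabla v|^2+|v|^{p+1}}\leq K+C\quad\text{a.e. in }I.
\end{equation}
Since $q>2$, \eqref{monotonicity} and \eqref{NK} give, in the sense of measures,
\begin{equation}\label{Riccati}
N'\geq K^2-2KN\geq\Big(1-\frac2q\Big)K^2-CK\geq cK^2-C.
\end{equation}
Using \eqref{NK} once more, $N'\geq cN^2-C$. So $N$ has no downward jumps, and once it exceeds $\sqrt{C/c}$ it keeps increasing. Therefore $N\leq\max\{N(s_0),\sqrt{C/c}\}$ on $I$.

Now integrate \eqref{Riccati}. On each subinterval of $I$ of length at most one we obtain $\int K^2\leq C$, so the oscillation of $\log\delta$ there is at most $C$. Thus $\delta$ cannot vanish at a finite endpoint $s_*$. Hence $s_*=-\infty$ and \eqref{doubling} holds. The bounds on $N$ and $\int K^2$, together with \eqref{NK} and \eqref{doubling}, give \eqref{quadratic}.
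\end{proof}

Testing the equation with $1$ gives $(e^{-s}\av{v})'=e^{-s}\av{g(v)-v}$. So by \eqref{g}, \eqref{doubling} and \eqref{quadratic},
\begin{equation}\label{mean}
\int_{-\infty}^s\left|\left(e^{-\sigma}\av{v(\sigma)}\right)'\right|d\sigma\leq C\int_{-\infty}^se^{-\sigma}\delta(\sigma)^2d\sigma\quad\text{for }s\leq s_0.
\end{equation}

\begin{coro}[Linearization]\label{coro linear}
Suppose $v\not\equiv0$, $s_j\to-\infty$ and $\delta_j:=\delta(s_j)\to0$. Then a subsequence of
\[V_j(y,s):=\delta_j^{-1}v(y,s_j+s)\]
converges in $C_{loc}(\R;L^2_\rho)$ to a function
\begin{equation}\label{V}
V(y,s)=\alpha e^s+e^{s/2}\,b\cdot y+\left(y\cdot Ay-2\tr A\right),\qquad\|V(0)\|=1,
\end{equation}
where $\alpha\in\R$, $b\in\R^n$ and $A$ is a symmetric matrix. Along it, $\nabla V_j$ and $\partial_sV_j$ converge weakly in $L^2_{loc}(\R;L^2_\rho)$.
\end{coro}
\begin{proof}
By Proposition \ref{prop doubling}, on each bounded interval $J$ the functions $V_j$ are defined for large $j$ and bounded in $L^2(J;H^1_\rho)\cap H^1(J;L^2_\rho)$. Hence they are equicontinuous with values in $L^2_\rho$. Their averages over any fixed time interval are bounded in $H^1_\rho$, and so precompact in $L^2_\rho$. The Arzel\`a-Ascoli theorem gives the stated convergence to some $V$ with $\|V(0)\|=1$.

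By \eqref{g}, \eqref{doubling} and \eqref{quadratic}, $\partial_sV_j-\mathcal LV_j-V_j=O(\delta_j)$ in $L^1_{loc}$. Thus $V_s=\mathcal LV+V$, and the Hermite component of $V$ of degree $\ell$ is proportional to $e^{(1-\ell/2)s}$. By \eqref{deficit} and \eqref{quadratic},
\[\int_{-\infty}^0\|V_s\|^2\leq\liminf_{j\to\infty}\delta_j^{-2}D(s_j)<\infty.\]
So the components with $\ell\geq3$ vanish.
\end{proof}

\section{Uniqueness of the blow-down limit}\label{sec unique}

In this section the base point is $(0,0)$ and $v\not\equiv0$. The weight $(p-1)h+2(p+1)$ in \eqref{Pohozaev} is negative near the origin precisely when $p$ is supercritical. The next lemma shows that this does no harm near $\kappa$.

\begin{lem}\label{lem Lyapunov}
There exists $\Lambda>0$ such that $\Phi:=H+\Lambda D$ satisfies
\[\Phi(s)-\Phi(s-1)\geq\Lambda^{-1}\delta(s)^2\quad\text{whenever }s\leq-\Lambda\text{ and }\delta(s)\leq\Lambda^{-1}.\]
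\end{lem}
\begin{proof}
Let $\varepsilon=\min\{p-1,1/n\}$ and $\theta=p-1-\varepsilon\geq0$. Since
\[2(p+1)|w_s\,y\cdot\nabla w|\leq\varepsilon(h+n)|\nabla w|^2+Cw_s^2,\]
the identity \eqref{Pohozaev} yields $H'\geq\av{(1+\theta h)|\nabla v|^2}-C\|v_s\|^2$.

Suppose that for each $\Lambda=j\in\mathbb N$ the assertion fails at some $s_j$. Take $V_j$ and $V$ from Corollary \ref{coro linear}. By the last inequality and \eqref{monotonicity},
\begin{equation}\label{failure}
(j-C)\int_{-1}^0\|\partial_sV_j\|^2+\int_{-1}^0\av{(1+\theta h)|\nabla V_j|^2}\leq\frac1j.
\end{equation}
The second integral is bounded below because $h\geq-n$. Hence $\int_{-1}^0\|\partial_sV_j\|^2\to0$, and so $V=y\cdot Ay-2\tr A$. In particular $\mathcal LV=-V$ and $\|\nabla V\|=\|V\|=1$.

By \eqref{Levine}, \eqref{W} and $D\geq0$,
\[\frac{p-1}{4}\int_{-1}^0\left(\|\nabla V_j\|^2-\|V_j\|^2\right)\leq\int_{-1}^0\av{V_j\partial_sV_j+CV_j^2\min\{\delta_j|V_j|,1\}}.\]
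The right side tends to $0$, since $V_j$ converges strongly, $\partial_sV_j\to0$ and $\delta_j\to0$. Together with weak convergence, this shows that $\nabla V_j\to\nabla V$ strongly in $L^2((-1,0);L^2_\rho)$. As $1+\theta h$ is bounded below, Fatou's lemma applied to \eqref{failure} gives
\[\av{(1+\theta h)|\nabla V|^2}\leq0.\]
But $|\nabla V|^2$ is homogeneous of degree two, so by \eqref{h} the left side equals $1+2\theta>0$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop unique}
We have $\delta(s)\to0$ as $s\to-\infty$. Moreover, for all sufficiently negative $s$,
\begin{equation}\label{trace}
\av{v(s)h}\geq-C\delta(s)^{3/2}.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem moments}, $|H'|\leq2\|wh\|\|w_s\|\leq C\|w_s\|$. So Lemma \ref{lem signs} shows that $\Phi(s)-\Phi(s-1)\to0$ as $s\to-\infty$. By Lemma \ref{lem Lyapunov}, each value in $(0,\Lambda^{-1})$ is then omitted by $\delta$ near $-\infty$. Since $\delta$ is continuous and $\liminf_{s\to-\infty}\delta=0$, it follows that $\delta\to0$.

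Next, by H\"older's inequality and Lemma \ref{lem moments},
\[|H-2\kappa\av{vh}|=\left|\av{v^2h}\right|\leq\av{v^2}^{3/4}\av{v^2h^4}^{1/4}\leq C\delta^{3/2}.\]
In particular $\Phi\to0$ at $-\infty$. Adding the inequalities of Lemma \ref{lem Lyapunov} at $s,s-1,s-2,\dots$, we get $\Phi(s)\geq0$ for sufficiently negative $s$. Then $H\geq-\Lambda D\geq-C\delta^2$ by \eqref{quadratic}, and \eqref{trace} follows.
\end{proof}

\section{A conditional Liouville theorem}\label{sec conditional}

\begin{prop}\label{prop conditional}
If, for some base point, $\delta(s)=o(e^s)$ as $s\to-\infty$, then $v(s)=0$ for all $s<-\log T$.
\end{prop}
\begin{proof}
Suppose $\delta(s_0)>0$. The function $e^{-3s/4}\delta(s)$ is continuous and positive on $(-\infty,s_0]$, and it tends to $0$ at $-\infty$. So it attains its maximum over $(-\infty,s_0-j]$ at some $s_j$. Then
\[\delta(s_j+s)\leq e^{3s/4}\delta_j\quad\text{for }s\leq0.\]
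The limit $V$ in Corollary \ref{coro linear} therefore satisfies $\|V(s)\|\leq e^{3s/4}$ for $s\leq0$, which forces $A=0$ and $b=0$. Since $e^{-s}\av{v}\to0$ at $-\infty$, \eqref{mean} gives
\[|\av{v(s_j)}|\leq C\int_{-\infty}^0e^{-s}\delta(s_j+s)^2ds\leq C\delta_j^2.\]
Hence $\alpha=\av{V(0)}=0$ as well. This contradicts $\|V(0)\|=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the base point $(0,0)$. If $v\equiv0$, the theorem holds with $T=0$. Assume $v\not\equiv0$.

\textbf{Step 1. Every linearized limit equals $-e^s$.}
By Proposition \ref{prop unique}, Corollary \ref{coro linear} applies to any sequence $s_j\to-\infty$. Let $V$ be a limit, written as in \eqref{V}. Divide \eqref{average} and \eqref{trace} at $s=s_j$ by $\delta_j$ and let $j\to\infty$. Since $\rho(\cdot-a)/\rho$ and $h$ belong to $L^2_\rho$, we get
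\[\alpha+b\cdot a+a\cdot Aa\leq0\quad\text{for all }a\in\R^n,\qquad 4\tr A=\av{V(0)h}\geq0.\]
By the first inequality $A$ is negative semidefinite, so the second gives $A=0$. Then $b=0$ and $\alpha\leq0$. As $\|V(0)\|=1$, we conclude that $V=-e^s$.

\textbf{Step 2. The blow-up time.}
The sequence in Step 1 was arbitrary. Hence, as $s\to-\infty$,
\begin{equation}\label{ratio}
\frac{\delta(s-1)}{\delta(s)}\to e^{-1},\qquad\frac{v(s)}{\delta(s)}\to-1\quad\text{in }L^2_\rho.
\end{equation}
The first limit implies $\delta(s)=O(e^{3s/4})$. By \eqref{mean}, $e^{-s}\av{v(s)}$ then has a finite limit at $-\infty$. This limit is nonpositive by \eqref{average}, so we can write it as $-\beta\kappa T$ with $T\geq0$. The second limit in \eqref{ratio} now gives
\[\|v(s)+\beta\kappa Te^s\|=o(e^s).\]
Put $U(t)=\kappa(T-t)^{-\beta}$. For $t=-e^{-s}$ we have $(-t)^\beta U(t)=\kappa-\beta\kappa Te^s+O(e^{2s})$. Therefore
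\begin{equation}\label{close}
(-t)^{2\beta}\int_{\R^n}|u(x,t)-U(t)|^2G(x,-t)\,dx=o(t^{-2})\quad\text{as }t\to-\infty.
\end{equation}

\textbf{Step 3. Change of base point.}
Let $\widetilde v$ and $\widetilde\delta$ correspond to the base point $(0,T)$. With $s=-\log(T-t)$,
\[\widetilde\delta(s)^2=(T-t)^{2\beta}\int_{\R^n}|u(x,t)-U(t)|^2G(x,T-t)\,dx.\]
If $|x|\leq|t|$, then
\[\frac{G(x,T-t)}{G(x,-t)}\leq\exp\left(\frac{T|x|^2}{4|t|(T-t)}\right)\leq e^{T/4},\]
so this region contributes $o(t^{-2})$ by \eqref{close}. If $|x|>|t|\geq T$, then $|y|^2=|x|^2/(T-t)\geq|t|/2$. By Lemma \ref{lem moments}, this region contributes at most $16t^{-4}\av{|y|^8\widetilde v^2}=O(t^{-4})$.

Thus $\widetilde\delta(s)=o(e^s)$. By Proposition \ref{prop conditional}, $\widetilde v(s)=0$ for all $s<-\log T$. This means that $u=U$ for all $t<0$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem identities}}\label{app}

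We may take $x_0=0$. Write $\tau=T-t$, $G=G(x,\tau)$ and $\zeta=w_s+\beta w$. By Lemma \ref{lem moments} and dominated convergence, spatial cut-offs can be removed from the Gaussian test functions below. Since $w\in L^{p+1}_{loc}$ and $\nabla w,w_s\in L^2_{loc}$, mollification allows us to test \eqref{RF} with $w$ times such a function.

Test \eqref{RF} with $w\psi\rho$, where $\psi=1$ or $h$. For a.e.\ $s$,
\begin{equation}\label{A1}
\av{\zeta w\psi}=\av{\left(|w|^{p+1}-|\nabla w|^2\right)\psi}+\tfrac12\av{w^2\mathcal L\psi}.
\end{equation}
For $\psi=1$ this is the first line of \eqref{mass}. Eliminating $|w|^{p+1}$ and using $(p+1)\beta=2\beta+1$, we can also write \eqref{A1} as
\begin{equation}\label{A2}
\begin{aligned}
\frac{d}{ds}\av{w^2\psi}={}&\av{w^2(\mathcal L\psi+\psi)}+(p-1)\av{|\nabla w|^2\psi}\\
&-2(p+1)\av{\left(\en(w)+\tfrac\beta2w^2\right)\psi}.
\end{aligned}
\end{equation}
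For $\psi=1$ this is the second line of \eqref{mass}.

Next take $Y=\chi(t)\,xG$ in \eqref{stationary}, with $\chi\in C_0^\infty(-\infty,0)$. We have $\operatorname{div}(xG)=-hG$ and $D(xG)=(\mathrm{Id}-\frac12y\otimes y)G$. By \eqref{ut}, the terms containing $(y\cdot\nabla w)^2$ cancel, and for a.e.\ $s$,
\begin{equation}\label{A3}
-\av{\en(w)h}=\|\nabla w\|^2+\av{\zeta\,y\cdot\nabla w}.
\end{equation}
By \eqref{h}, $\av{w\,y\cdot\nabla w}=\frac12\av{w^2h}$. So \eqref{A3} is equivalent to
\[-\av{\left(\en(w)+\tfrac\beta2w^2\right)h}=\|\nabla w\|^2+\av{w_s\,y\cdot\nabla w}.\]
Inserting this into \eqref{A2} with $\psi=h$ proves \eqref{Pohozaev}.

Finally take $\eta^2=\chi(t)^2\tau^{2\beta+1}G$ in \eqref{energy inequality}. We have $\tau\partial_tG=-\frac12hG$ and $\sqrt\tau\,\nabla G=-\frac12yG$. Using \eqref{ut}, then \eqref{A3}, and then \eqref{A1} with $\psi=1$, we obtain
\begin{align*}
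\frac{d}{ds}\av{\en(w)}&\leq-(2\beta+1)\av{\en(w)}-\tfrac12\av{\en(w)h}-\av{\zeta\left(\zeta+\tfrac12y\cdot\nabla w\right)}\\
&=\beta\av{|w|^{p+1}-|\nabla w|^2}-\|\zeta\|^2\\
&=\beta\av{\zeta w}-\|\zeta\|^2=-\|w_s\|^2-\frac\beta2\frac{d}{ds}\|w\|^2.
\end{align*}
This is \eqref{monotonicity}. \qed

\end{document}
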